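\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\bU}{\mathbf U}
\newcommand{\bE}{\mathbf E}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Weighted uniform distribution along primes]{Weighted uniform distribution of subpolynomial functions along primes: increasing weights and a sharp threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a subpolynomial Hardy field function and let $p_n$ be the $n$-th prime. Bergelson, Kolesnik and Son proved that, for a non-increasing Hardy field weight $w=W'$, a single growth condition governs the weighted uniform distribution of both $(u(n))$ and $(u(p_n))$. We show that their theorem holds whenever $W(x)\le\exp(x^{C/\log\log x})$, and that this bound is optimal. Beyond it the primes obey a different criterion. We prove that criterion up to $W(x)=\exp(x^{2/5-\eps})$, and also for arbitrary non-decreasing weights with $w(n)/W(n)\ll n^{-3/5-\eps}$. For the fastest weights, no sequence $(u(p_n))$ is uniformly distributed. We also answer a question of the same authors on Benford's law.
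\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the range of weights for which the main theorem of Bergelson, Kolesnik and Son \cite{BKS2} (Theorem \ref{old} below) is true, and with what replaces it outside that range.

A \emph{Hardy field} is a field of germs of real functions at $+\infty$ that is closed under differentiation. We write $\bU$ for the union of all Hardy fields and $\bE$ for the intersection of the maximal ones. The field $\bE$ contains all logarithmico-exponential functions. The notation $f\prec g$ means $f/g\to0$, and $u\in\bU$ is \emph{subpolynomial} if $u\ll x^b$ for some $b$. For coprime $a,d\in\N$, let $p_n^{a,d}$ be the $n$-th prime of the form $am+d$ with $m\ge0$. We put $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to $\Z$.

\begin{Definition}
A \emph{weight} is a positive sequence $w$ such that $W(N)=\sum_{n\le N}w(n)\to\infty$. A real sequence $(x_n)$ is \emph{$w$-uniformly distributed mod $1$} ($w$-u.d.) if
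\[
\frac1{W(N)}\sum_{n\le N}w(n)1_I(\{x_n\})\to|I|\qquad\text{for every interval }I\subset[0,1).
\]
We call $w$ a \emph{Hardy weight} if $w(n)=W'(n)$ for large $n$, where $W\in\bE$, $W\to\infty$ and $\log W\prec x$.
\end{Definition}

For a Hardy weight the function $W$ is asymptotic to the partial sums of $w$, so we use the same letter for both. Nothing is lost by requiring $\log W\prec x$. Without it the last term carries a positive proportion of the mass, and no sequence is $w$-u.d.

\begin{Theorem}[Theorem 1.6 in \cite{BKS2}]\label{old}
Let $w=W'$ be a non-increasing Hardy weight and let $u\in\bU$ be subpolynomial. The following are equivalent.
\begin{enumerate}
\item $(u(n))$ is $w$-u.d.
\item $(u(an+d))$ is $w$-u.d.\ for all $a,d\in\N$.
\item $(u(an+d))$ is $w$-u.d.\ for some $a,d\in\N$.
\item $(u(p_n))$ is $w$-u.d.
\item $(u(p_n^{a,d}))$ is $w$-u.d.\ for all coprime $a,d\in\N$.
\item $(u(p_n^{a,d}))$ is $w$-u.d.\ for some coprime $a,d\in\N$.
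\item $|u(x)-q(x)|/\log W(x)\to\infty$ for every $q\in\Q[x]$.
\end{enumerate}
\end{Theorem}

The labels (1)--(7) will always refer to this list. For $w=1$, the equivalence of (1) and (7) is due to Boshernitzan \cite{Bos}, and (4) was added in \cite{BKS1}.

The monotonicity assumption forces $W\ll x$, so Theorem \ref{old} only concerns notions implied by ordinary uniform distribution. Increasing weights lead to stronger notions. An average up to $N$ then essentially sees only the last
\[
H(N):=W(N)/w(N)
\]
terms. Reilly \cite{Rei} recently gave a criterion for $(u(n))$ with increasing Hardy field weights; see also Bergelson and Reilly \cite[Theorem E]{BR}. Accordingly, we claim no novelty for statements about $(u(n))$ with Hardy weights. We know of no corresponding result for $(u(p_n))$.

Our first result finds the point at which Theorem \ref{old} ceases to hold.

\begin{Theorem}\label{threshold}
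Let $w=W'$ be a Hardy weight.
\begin{enumerate}[(i)]
\item Conditions (1)--(7) are equivalent for every subpolynomial $u\in\bU$ provided that
\begin{equation}\label{eq:thr}
\log\log W(x)\ll\frac{\log x}{\log\log x}.
\end{equation}
\item If \eqref{eq:thr} fails and $\log W\ll x^\kappa$ for some $\kappa<13/30$, then $u=\log W$ satisfies (4), but neither (1) nor (7).
\item If $\log W\gg\sqrt{x/\log x}$, then some subpolynomial $u\in\bE$ satisfies (7) but not (1).
\item On the Riemann hypothesis, the conclusion of (i) is false for every Hardy weight violating \eqref{eq:thr}.
\end{enumerate}
\end{Theorem}

By (ii), which is unconditional, the right side of \eqref{eq:thr} cannot be replaced by any function in $\bE$ of larger order.

Past this threshold the integers and the primes need separate criteria. We prove them for a class of weights which need not come from a Hardy field.

\begin{Definition}
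A weight is \emph{semiregular} if $w(n)=v(n)\omega(n)$ for large $n$, where $v=V'$ is a non-increasing Hardy weight and $\omega$ is any positive non-decreasing sequence.
\end{Definition}

Every non-decreasing weight is semiregular. So is every Hardy weight, since it is eventually monotone. The following is our main result.

\begin{Theorem}\label{main}
Let $w$ be a semiregular weight with $H(n)\gg n^\theta$ for some $\theta>3/5$, and let $u\in\bU$ be subpolynomial. Then each of (1), (2), (3) is equivalent to
\begin{equation}\label{I}\tag{I}
H(n)\,|(u-q)'(n)|\to\infty\qquad\text{for every }q\in\Q[x],
\end{equation}
and each of (4), (5), (6) is equivalent to
\begin{equation}\label{P}\tag{P}
H(n)\log n\,|(u-q)'(n\log n)|\to\infty\qquad\text{for every }q\in\Q[x].
\end{equation}
\end{Theorem}

For a Hardy weight, the hypothesis says that $\log W\ll x^\kappa$ for some $\kappa<2/5$. By L'Hospital's rule, \eqref{I} then becomes (7), while \eqref{P} becomes
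\begin{equation}\label{eq:7p}
\frac{|u(x\log x)-q(x\log x)|}{\log W(x)}\to\infty\qquad\text{for every }q\in\Q[x].
\end{equation}

\begin{Example}
\begin{enumerate}[(a)]
\item Theorem \ref{old} holds as stated for $W(x)=\exp((\log x)^A)$ with any $A>0$, and for $W(x)=\exp(x^{1/\log\log x})$.
\item Let $W(x)=\exp(x^\kappa)$ with $0<\kappa<2/5$, and let $u(x)=x^\kappa(\log x)^b$. Then $(u(n))$ is $w$-u.d.\ if and only if $b>0$, whereas $(u(p_n))$ is $w$-u.d.\ if and only if $b>-\kappa$.
\item Decreasing weights do need some regularity. Let $u=\log x$ and $w(n)=(10+\cos(2\pi\log n))/(n\log n)$. Then $w$ is decreasing and \eqref{I} holds. However, comparison with an integral shows that the weighted mean of $e(\log n)$ tends to $1/20$.
\end{enumerate}
\end{Example}

Theorem \ref{main} does not extend to all Hardy weights. It is false for $\theta=1/2$, and for the fastest weights (4) never holds.

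\begin{Theorem}\label{limits}
\begin{enumerate}[(i)]
\item There is $\beta\in\R$ such that $u(x)=x\log\log x+\beta x$, which satisfies \eqref{I} and \eqref{P} for every weight, violates (1) whenever $H(n)\ll\sqrt{n\log n}$ and violates (4) whenever $H(n)\ll\sqrt n$.
\item Let $u\in\bU$ be any subpolynomial function. Then $(u(p_n))$ is not $w$-u.d.\ for any weight with $H(n)\ll\log\log n$. Nor is it well distributed mod $1$.
\end{enumerate}
\end{Theorem}

By contrast, $(\sqrt2\,n)$ is $w$-u.d.\ for every Hardy weight. The failure of well-distribution for $(\alpha p_n)$ was proved for some irrational $\alpha$ in \cite{CLLW}, and for all $\alpha$ in \cite{APSSV} using the Maynard--Tao sieve. Our proof of (ii) also uses this sieve. It is related to the work of Shao and Ter\"av\"ainen \cite{ST} on bounded gaps between primes in polynomial Bohr sets.

Two ranges remain open. We expect Theorem \ref{main} to hold for $1/2<\theta\le3/5$, but do not prove this. We also need the Riemann hypothesis for the weights lying between parts (ii) and (iii) of Theorem \ref{threshold}. The exponent $3/5$ enters only through Theorem \ref{primes}(a),(b), and any improvement there, down to $1/2$, would carry over. Part (b) is due to Matom\"aki, Pandey, Pliego, Ter\"av\"ainen and Wang \cite{MPPTW}. The earlier exponent $5/8$ of \cite{MSTT} is enough for Theorem \ref{threshold}. Such estimates were previously combined with Taylor expansions of Hardy field functions by Koutsogiannis and Tsinas \cite{KT}.

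Finally, let $p_n\#=p_1\cdots p_n$. It was left open in \cite[Subsection 4.5]{BKS2} whether the nonzero powers of $p_n\#/n!$ are Benford sequences. We show that they are (Theorem \ref{benford}).

Section \ref{sec:pre} contains the tools we need. Theorems \ref{threshold}, \ref{main} and \ref{limits} are proved in Section \ref{sec:main}. Section \ref{sec:app} treats ergodic averages and Benford's law.

\section{Preliminaries}\label{sec:pre}

Finitely many terms of a weight or of a sequence play no role. We therefore tacitly assume that properties valid for large $n$ hold for all $n$.

\subsection{Hardy fields}
Maximal Hardy fields are closed under $\exp$ and $\log|\cdot|$. If $u\in\bU$ and $a>0$, then $u(ax)$ and $u(x\log x)$ lie in $\bU$; see \cite{Bos} and \cite[Subsection 2.2]{BKS2}. Quotients in a Hardy field have limits, possibly infinite. This gives two facts that we use repeatedly.
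\begin{enumerate}
\item[(H1)] Let $f$ and $g\ne0$ lie in one Hardy field. If $|g|\to\infty$, or if $f,g\to0$, then $\lim f/g=\lim f'/g'$. In particular, $f\ll x^b$ with $b\neq0$ implies $f'\ll x^{b-1}$.
\item[(H2)] If $r\in\bU$ is unbounded and subpolynomial, then $r'(y)\asymp r'(x)$ for $y\asymp x$, and $r'(y)\sim r'(x)$ for $y\sim x$.
\end{enumerate}
For (H2), note that $|r'|\gg x^{-2}$. Hence $\log|r'|\ll\log x$, and $r''/r'\ll1/x$ by (H1).

\subsection{Two lemmas on weighted averages}
Weyl's criterion holds for every weight, with the usual proof: $(x_n)$ is $w$-u.d.\ if and only if $\sum_{n\le N}w(n)e(kx_n)=o(W(N))$ for each integer $k\ne0$.

\begin{Lemma}\label{arc}
Let $(x_n)$ be $w$-u.d.\ and let $K\in\N$. Consider a sequence of pairs $M<N$ with $M\to\infty$ such that the numbers $Kx_n$, $M<n\le N$, lie mod $1$ in an arc of length $1/4$. Then $W(N)/W(M)\to1$. In particular, $\sum_{M<n\le N}1/H(n)\to0$.
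\end{Lemma}

\begin{proof}
We have $W(N)-W(M)\le\sqrt2\,\big|\sum_{M<n\le N}w(n)e(Kx_n)\big|=o(W(N))$. The last sum in the statement is at most $(W(N)-W(M))/W(M)$.
\end{proof}

The next lemma is the reason why the factor $\omega$ needs no smoothness.

\begin{Lemma}\label{blocks}
Let $w=v\omega$ be semiregular and let $|z_n|\le1$. Let $n_1<n_2<\cdots$ be integers, and put $B_j=(n_j,n_{j+1}]$ and $v_j=\sum_{n\in B_j}v(n)$. Suppose that
\begin{equation}\label{eq:blocks}
v_{j+1}\sim v_j,\qquad\omega(n_j)v_j=o(W(n_j)),\qquad\sum_{n\in B_j}v(n)z_n=o(v_j).
\end{equation}
Then $\sum_{n\le N}w(n)z_n=o(W(N))$.
\end{Lemma}

\begin{proof}
Put $\mu_j=\omega(n_j)v_j$ and $w_j=\sum_{n\in B_j}w(n)$. Since $\omega$ is non-decreasing,
\[
\mu_j\le w_j\le\omega(n_{j+1})v_j=(1+o(1))\mu_{j+1}.
\]
Thus $w_j=o(W(n_{j+1}))$, so $W(n_{j+1})\sim W(n_j)$ and it suffices to treat $N=n_J$. We have
\[
\Big|\sum_{n\in B_j}w(n)z_n\Big|\le\omega(n_j)\Big|\sum_{n\in B_j}v(n)z_n\Big|+w_j-\mu_j\le\mu_{j+1}-\mu_j+o(\mu_j+\mu_{j+1}).
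\]
Now sum over $j<J$, and use $\mu_J=o(W(n_J))$ and $\sum_{j<J}\mu_j\le W(n_J)$.
\end{proof}

\subsection{Primes in short intervals}
Let $\Lambda$ be the von Mangoldt function. We rely on the following known results.

\begin{Theorem}\label{primes}
Fix $3/5<\theta<1$, $A>0$, $\eps>0$ and $D\in\N$, and let $X\to\infty$.
\begin{enumerate}[(a)]
\item \textup{(See \cite{PPS}.)} Uniformly for $X^\theta\le Y\le X$, $0\le y\le Y$, $Q\le\log^AX$ and $(b,Q)=1$,
\[
\sum_{\substack{X<n\le X+y\\ n\equiv b\ (\mathrm{mod}\ Q)}}\Lambda(n)=\frac y{\phi(Q)}+O\Big(\frac Y{\log^AX}\Big).
\]
\item \textup{(\cite[Corollary 1.3]{MPPTW}.)} There is $B>0$ with the following property. If $X\in\N$, $Y=X^\theta$ and $f(t)=\sum_{j=0}^D\alpha_jt^j\in\R[t]$, then
\[
\sum_{1\le m\le Y}\Lambda(X+m)e(f(m))\ll Y/\log X,
\]
unless some positive integer $Q\le\log^BX$ satisfies $\|Q\alpha_j\|\le Y^{-j}\log^BX$ for $1\le j\le D$.
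\item For $Y\le X$ we have $\pi(X+Y)-\pi(X)\sim Y/\log X$ if $Y\ge X^{17/30+\eps}$ \textup{(\cite{GM})}. On the Riemann hypothesis, the same holds if $Y/(\sqrt X\log X)\to\infty$.
\end{enumerate}
\end{Theorem}

The conditional statement in (c) is classical. Taking a second difference in the explicit formula for $\sum_{n\le x}(x-n)\Lambda(n)$ gives
\[
\sum_n\Lambda(n)\max(0,1-|n-x|/\Delta)=\Delta+O(\sqrt x\log x)\qquad(2\le\Delta\le x/2).
\]
One then adds translates of this estimate, with $\Delta=o(Y)$ and $\sqrt X\log X=o(\Delta)$.

Our functions may have Liouville coefficients, so we need to remove the logarithms from (b).

\begin{Lemma}\label{inverse}
Let $X,Y,f$ be as in Theorem \ref{primes}(b), let $\delta>0$, and let $g$ be either $\Lambda$ or the constant $1$. There is $C=C(\delta,D,\theta)$ such that, if $X$ is large and
\[
\Big|\sum_{1\le m\le Y}g(X+m)e(f(m))\Big|\ge\delta Y,
\]
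then some positive integer $k\le C$ satisfies $\|k\alpha_j\|\le CY^{-j}$ for $1\le j\le D$.
\end{Lemma}

\begin{proof}
For $g=1$ this is the quantitative form of Weyl's theorem \cite[Proposition 4.3]{GT}. Let $g=\Lambda$, and assume $\alpha_0=0$. By Theorem \ref{primes}(b) we may write $\alpha_j=b_j/Q+\beta_j$, where
\[
Q\le\log^BX,\qquad\gcd(b_1,\dots,b_D,Q)=1,\qquad|\beta_j|\le Y^{-j}\log^BX.
\]
By Theorem \ref{primes}(a) and partial summation, our sum equals
\[
S\int_0^Ye\Big(\sum_j\beta_jt^j\Big)dt+o(Y),\qquad\text{where}\quad S=\frac1{\phi(Q)}\sum_{\substack{m\bmod Q\\(X+m,Q)=1}}e\Big(\frac1Q\sum_jb_jm^j\Big).
\]
Hence $|S|\ge\delta/2$, and the integral has modulus at least $\delta Y/2$. The integral is $\ll Y(1+\sum_j|\beta_j|Y^j)^{-1/D}$ by \cite[Theorem 7.3]{Vau}, so $\beta_j\ll Y^{-j}$.

It remains to bound $Q$. The average $S$ is a product of averages of the same kind, one for each prime power $p^t$ exactly dividing $Q$. Each factor has modulus at most $1$, hence at least $\delta/2$. By Hua's estimate \cite[Theorem 7.1]{Vau}, the corresponding sum over all $m\bmod p^t$ is $\ll p^{t(1-1/(2D))}$. If $t=1$, the condition $p\nmid X+m$ removes one term. If $t\ge2$, we detect it with additive characters mod $p$, which do not change the coefficients mod $p$. In both cases the factor is $\ll p^{-t/(2D)}$. So the prime powers $p^t$ are bounded, and therefore so is $Q$.
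\end{proof}

\subsection{Clusters of primes and an exponential sum estimate}
The two results here are needed only for Theorem \ref{limits}(ii).

\begin{Theorem}[Maynard \cite{May}]\label{maynard}
Fix $A>0$ and $0<\delta<1/2$, and let $x$ and $k\le(\log x)^{1/5}$ be large integers. Let $h_1,\dots,h_k$ be distinct primes in $(k,k^{-2}\log x]$, let $\mathcal A\subset\Z$, and let $(\log x)^{-A}\le\lambda\le1$. Suppose that
\[
\#(\mathcal A\cap S)=\lambda\,\#S+O(x^{1-\delta})
\]
whenever $S=\{n\in[x,2x):n\equiv b\ (\mathrm{mod}\ Q)\}$ with $Q\le x^\delta$, and whenever $S$ is the part of such a set on which a given $n+h_i$ is prime. Then for some $n\in\mathcal A\cap[x,2x)$, the numbers $n+h_i$ include $\gg\log k$ consecutive primes.
\end{Theorem}

This is a special case of \cite[Theorem 3.1]{May}, including its final assertion. Indeed, the forms $n+h_i$ are admissible. Hypothesis 1 of that paper is verified for the set $\N$ in the proof of \cite[Theorem 3.2]{May}, with level $x^{1/3}$ and with $\phi(B)/B\to1$. Our assumption transfers it to $\mathcal A$ with level $x^{\delta/2}$, since the additional error is $O(x^{1-\delta/2})$. It also shows that each $n+h_i$ is prime for a proportion $(1+o(1))/\log x$ of the $n\in\mathcal A\cap[x,2x)$.

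\begin{Lemma}\label{vdc}
Fix $D\ge2$ and $\eps>0$. Let $\psi$ be a real $C^D$ function on an interval $J$ of length $O(N)$. If $|\psi^{(D)}|\asymp R^{-D}$ on $J$, where $N^\eps\le R\le N^{1-\eps}$, then $\sum_{n\in J}e(\psi(n))\ll N^{1-c}$ with $c=2^{2-D}\eps$.
\end{Lemma}

\begin{proof}
Apply van der Corput's inequality $D-2$ times, with shifts $1\le h_i\le R$. The differenced phase has second derivative of size $\mu=h_1\cdots h_{D-2}R^{-D}$. By the second derivative test \cite[Chapter 8]{IK}, its exponential sum is $\ll N\mu^{1/2}+\mu^{-1/2}$. Averaging over the shifts gives $|N^{-1}\sum_{n\in J}e(\psi(n))|^{2^{D-2}}\ll1/R+R/N$.
\end{proof}

\section{Weighted uniform distribution with increasing weights}\label{sec:main}

We handle integers and primes together. Let $(t_n)$ and $\sigma$ be one of the pairs
\[
t_n=an+d,\quad\sigma(x)=ax,\qquad\text{or}\qquad t_n=p_n^{a,d},\quad\sigma(x)=\phi(a)x\log x,
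\]
where $d=0$ is allowed in the first pair. In both cases $t_n\sim\sigma(n)$.

\subsection{Functions far from rational polynomials}

\begin{Proposition}\label{fast}
Let $3/5<\theta<1$, and let $u\in\bU$ be subpolynomial with $x^\theta|(u-q)'(x)|\to\infty$ for every $q\in\Q[x]$. As $X\to\infty$ through the integers,
\[
\sum_{X<t_n\le X+X^\theta}e(u(t_n))=o\big(\#\{n:X<t_n\le X+X^\theta\}\big).
\]
\end{Proposition}

\begin{proof}
The hypothesis is unchanged if we add $jx/a$ to $u$, so the congruence condition can be removed with additive characters. By Theorem \ref{primes}(a), it then suffices to show that $\sum_{m\le Y}g(X+m)e(u(X+m))=o(Y)$, where $Y=X^\theta$ and $g\in\{1,\Lambda\}$.

Let $\ell\ge1$ be minimal such that $(u-q)^{(\ell)}\to0$ for some $q\in\Q[x]$, and put $r=u-q$. Choose a non-integer $b$ with $u\ll x^b$, and then $D\ge\ell$ with $(1-\theta)(D+1)>b$. By (H1), $u$ differs by $o(1)$ on $[X,X+Y]$ from its Taylor polynomial of degree $D$ at $X$.

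Suppose the claim fails. By Lemma \ref{inverse}, there are a fixed $k\in\N$ and infinitely many $X$ with $\|ku^{(j)}(X)\|\ll Y^{-j}$ for $1\le j\le D$. Passing to a multiple of $k$, we may assume that $kq\in\Z[x]$. Then
\begin{equation}\label{eq:major}
\|kr^{(j)}(X)\|\ll X^{-j\theta}\qquad(1\le j\le\ell).
\end{equation}
Since $r^{(\ell)}\to0$, we get $r^{(\ell)}(X)\ll X^{-\ell\theta}$ along a sequence. As $r\in\bU$, this bound holds for all large $X$. If $\ell=1$, it contradicts the hypothesis. If $\ell\ge2$, then $\ell\theta>1$, so $r^{(\ell-1)}$ has a finite limit. This limit is rational by \eqref{eq:major}, which contradicts the minimality of $\ell$.
\end{proof}

\subsection{Functions close to a rational polynomial}
The next proposition places no restriction on the growth of the weight.

\begin{Proposition}\label{slow}
Let $w=v\omega$ be semiregular. Let $u=q+r$, where $q\in\Q[x]$, $r\in\bU$, $r\to+\infty$ and $r'\ll x^{-1/2}$. Let $Q$ be a positive multiple of $a$ with $Qq\in\Z[x]$. If $t_n=p_n^{a,d}$ and $xr'(x)\to\infty$, assume also that
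\begin{equation}\label{eq:S}
\#\Big\{x<p\le x+\frac\eta{r'(x)}:p\equiv b\ (\mathrm{mod}\ Q)\Big\}\sim\frac\eta{\phi(Q)r'(x)\log x}
\end{equation}
for all fixed $\eta>0$ and $b$ coprime to $Q$. Put $\rho=r\circ\sigma$. Then $(u(t_n))$ is $w$-u.d.\ if and only if $H(n)\rho'(n)\to\infty$.
\end{Proposition}

\begin{proof}
The functions $\rho$ and $V$ lie in a common Hardy field, $\rho$ increases to infinity, and $\rho'\to0$. Write $v(M,N]=\sum_{M<n\le N}v(n)$. In Steps 1 and 2, $M<N$ are integers with $M\to\infty$ and $\rho(N)-\rho(M)\to\eta\in(0,\infty)$.

\emph{Step 1: the sequence $(t_n)$ on $(M,N]$.} Let $F:\Z\to\mathbb C$ have period $Q$, and let $c_F=\lim_n\frac1n\sum_{i\le n}F(t_i)$. For primes, this limit exists by the prime number theorem in progressions. We claim that
\begin{equation}\label{eq:local}
r(t_N)-r(t_M)\to\eta,\qquad\sum_{M<n\le N}v(n)F(t_n)=(c_F+o(1))\,v(M,N].
\end{equation}

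Suppose first that $xr'(x)$ is bounded. Then $r(t_n)-\rho(n)\ll|\log(t_n/\sigma(n))|\to0$, which gives the first claim. Since $v$ is non-increasing, partial summation gives
\[
\sum_{M<n\le N}v(n)(F(t_n)-c_F)=o\big(Mv(M)+v(M,N]\big).
\]
Also $x\rho'(x)$ is bounded, so $N\ge(1+c)M$ for some $c>0$. By (H2) applied to $V$, we have $Mv(M)\ll v(M,N]$, and the second claim follows.

Suppose next that $xr'(x)\to\infty$. Then $x\rho'(x)\to\infty$, so $N\sim M$, and $N-M\sim\eta/\rho'(M)$ by (H2). Put $x=t_M$ and fix $\eta'>0$. The number of terms $t_n$ in $(x,x+\eta'/r'(x)]$ is asymptotic to
\[
\frac{\eta'}{r'(x)\sigma'(M)}\sim\frac{\eta'}{\rho'(M)},
\]
and the mean of $F$ over these terms tends to $c_F$. This is clear for $t_n=an+d$, and follows from \eqref{eq:S} for primes. Taking $\eta'$ slightly smaller and slightly larger than $\eta$, we obtain $t_N-t_M\sim\eta/r'(x)$. Both claims now follow, because by (H2) the functions $r'$ on $[t_M,t_N]$ and $v$ on $[M,N]$ are constant up to a factor $1+o(1)$.

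\emph{Step 2: the weight $v$ on $(M,N]$.} Put $G=v/\rho'$. We claim that
\begin{equation}\label{eq:G}
\text{if }G\prec V,\quad\text{then}\quad G(N)\sim G(M)\quad\text{and}\quad v(M,N]\sim\eta\,G(M).
\end{equation}
Indeed, (H1) gives $G'/v\to0$, so $(\log G)'=\rho'G'/v=o(\rho')$. Hence $G(x)\sim G(M)$ uniformly on $[M,N+1]$. The sum $v(M,N]$ lies between the integrals of $v=G\rho'$ over $[M+1,N+1]$ and over $[M,N]$, and both are asymptotic to $\eta G(M)$.

\emph{Step 3: sufficiency.} Assume $H(n)\rho'(n)\to\infty$. Since
\begin{equation}\label{eq:WV}
W(n)\le\omega(n)\,v(0,n]\sim\omega(n)V(n),
\end{equation}
we have $V(n)/G(n)\gg H(n)\rho'(n)$. Thus $G\prec V$. Fix an integer $k\ne0$. We apply Lemma \ref{blocks} with $z_n=e(ku(t_n))$ and $n_j=\max\{n:\rho(n)\le j\}$. By \eqref{eq:G},
\[
v_j\sim G(n_j)\sim v_{j+1},\qquad\omega(n_j)v_j\sim w(n_j)/\rho'(n_j)=o(W(n_j)).
\]
For the third condition in \eqref{eq:blocks}, fix an integer $J>|k|$. Cut $B_j$ into the pieces on which $j+i/J<\rho(n)\le j+(i+1)/J$, where $0\le i<J$. By \eqref{eq:local} and the monotonicity of $r$, on the $i$-th piece we have $r(t_n)=r(t_{n_j})+i/J+O(1/J)$. Apply \eqref{eq:local} with $F=e(kq)$, and \eqref{eq:G}, to each piece. This gives
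\[
\sum_{n\in B_j}v(n)z_n=G(n_j)\Big(c_F\,e(kr(t_{n_j}))\frac1J\sum_{i=0}^{J-1}e(ki/J)+O(|k|/J)+o(1)\Big).
\]
The sum over $i$ vanishes, and $J$ is arbitrary. So \eqref{eq:blocks} holds, and $(u(t_n))$ is $w$-u.d.

\emph{Step 4: necessity.} Assume that $(u(t_n))$ is $w$-u.d. Let $\eta=1/(8Q)$. For each large $M$, let $N$ be the largest integer with $\rho(N)\le\rho(M)+\eta$. Since $Qu(t_n)\equiv Qr(t_n)$ mod $1$, \eqref{eq:local} and Lemma \ref{arc} give $W(N)\sim W(M)$. By \eqref{eq:WV},
\begin{equation}\label{eq:nec}
\frac{v(M,N]}{v(0,M]}\le\frac{\omega(M)\,v(M,N]}{W(M)}\le\frac{W(N)-W(M)}{W(M)}\to0.
\end{equation}
So $\log V(N)-\log V(M)\to0$, while $\rho(N)-\rho(M)\to\eta$. The limit of $G/V=(\log V)'/\rho'$ exists, and it must therefore be $0$. By \eqref{eq:G}, the middle term of \eqref{eq:nec} is asymptotic to $\eta/(H(M)\rho'(M))$. Hence $H(M)\rho'(M)\to\infty$.
\end{proof}

\subsection{The criterion and the threshold}

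\begin{proof}[Proof of Theorem \ref{main}]
We show that $(u(t_n))$ is $w$-u.d.\ if and only if
\begin{equation}\label{eq:C}
H(n)\,\sigma'(n)\,|(u-q)'(\sigma(n))|\to\infty\qquad\text{for every }q\in\Q[x].
\end{equation}
Suppose first that some $u-q$ is bounded. Then a nonzero integer multiple of $u(t_n)$ converges mod $1$, so $(u(t_n))$ is not $w$-u.d. Moreover $\sum_n|((u-q)\circ\sigma)'(n)|$ converges, while $\sum_nw(n)/W(n)$ diverges. So \eqref{eq:C} fails for every choice of $\sigma$, and the theorem holds for this $u$.

We may now assume that every $u-q$ is unbounded. By (H2), the constant factor in $\sigma$ does not affect \eqref{eq:C}. Thus \eqref{eq:C} is \eqref{I} for integers and \eqref{P} for primes. Fix $\theta_1$ with $3/5<\theta_1<\min(\theta,1)$.

\emph{Case 1: $x^{\theta_1}|(u-q)'(x)|\to\infty$ for every $q\in\Q[x]$.} Then \eqref{eq:C} holds, because $H(n)\gg n^\theta$. Start from a large integer $X_1$, put $X_{j+1}=X_j+\lfloor X_j^{\theta_1}\rfloor$, and let $B_j=(n_j,n_{j+1}]$ consist of those $n$ with $X_j<t_n\le X_{j+1}$. By Theorem \ref{primes}(a) and (H2),
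\[
\#B_j\sim X_j^{\theta_1}/\sigma'(n_j)\sim\#B_{j+1},\qquad v(n)\sim v(n_j)\ \text{ on }B_j\cup B_{j+1}.
\]
Hence $v_{j+1}\sim v_j$ and $\omega(n_j)v_j\ll W(n_j)n_j^{-\theta}\sigma(n_j)^{\theta_1}=o(W(n_j))$. For $k\ne0$ and $z_n=e(ku(t_n))$, the third condition in \eqref{eq:blocks} follows from Proposition \ref{fast} applied to $ku$. By Lemma \ref{blocks}, $(u(t_n))$ is $w$-u.d.

\emph{Case 2: some $r=u-q$ satisfies $r'\ll x^{-\theta_1}$.} Changing signs if necessary, we may assume $r\to+\infty$. Theorem \ref{primes}(a) supplies \eqref{eq:S}. By Proposition \ref{slow}, $(u(t_n))$ is $w$-u.d.\ if and only if the limit in \eqref{eq:C} is infinite for this $q$. Changing $q$ by a constant has no effect. For any other $\tilde q\in\Q[x]$ we have $|(u-\tilde q)'|\gg1$, so the limit is automatically infinite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}(i)]
Let $U(x)=x\log\log x$ and $u=U+\beta x$. Then $|(u-q)'|\to\infty$ for every $q\in\Q[x]$. Since $H\ge1$, both \eqref{I} and \eqref{P} hold.

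For a large integer $X$, put $Y=\lfloor\frac14\sqrt{X\log X}\rfloor$. By the prime number theorem, there is an integer $M_X\in[X,2X]$ such that $(M_X,M_X+Y]$ contains at least $Y/(2\log X)$ primes. Let
\[
\Omega_X=\{\beta\in\R:\|U'(M_X)+\beta\|<1/X\}.
\]
As $U'(M_X)=\log\log X+o(1)$, the open set $\bigcup_{X\ge X_0}\Omega_X$ is dense for every $X_0$. By Baire's theorem, some $\beta$ lies in infinitely many $\Omega_X$. Since $U''(x)\sim1/(x\log x)$, for these $X$ and all integers $0\le h\le Y$ we have
\[
\|u(M_X+h)-u(M_X)\|\le1/32+o(1).
\]
The interval $(M_X,M_X+Y]$ contains $\asymp\sqrt{X\log X}$ integers $n\asymp X$. It also contains $\gg\sqrt{X/\log X}$ primes $p_n$, whose indices satisfy $n\asymp X/\log X$. Both assertions now follow from Lemma \ref{arc}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Put $L=\log W$, so that $H(n)\sim1/L'(n)$. Let $\lambda\in[0,\infty]$ be the limit of $\log L(x)\big/\frac{\log x}{\log\log x}$. By (H1), $x\log\log x\cdot L'(x)/L(x)\to\lambda$. Since $\int_x^{x\log x}\frac{dt}{t\log\log t}\to1$, we obtain
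\begin{equation}\label{eq:ratio}
L(x\log x)/L(x)\to\exp(\lambda).
\end{equation}

(i) Here $\lambda<\infty$. Thus $L\ll x^{1/10}$, and Theorem \ref{main} applies. By \eqref{eq:ratio}, conditions (7) and \eqref{eq:7p} are equivalent.

(ii) Here $\lambda=\infty$. Apply Proposition \ref{slow} with $q=0$, $r=L$ and $a=Q=1$. Since $1/L'\gg x^{1-\kappa}$ and $1-\kappa>17/30$, Theorem \ref{primes}(c) supplies \eqref{eq:S}. By \eqref{eq:ratio} and (H1), $(L(p_n))$ is $w$-u.d. On the other hand $H(n)L'(n)\to1$, so $(L(n))$ is not. Clearly (7) fails.

(iii) By (H1), $H(n)\ll\sqrt{n\log n}$. So the function $u$ of Theorem \ref{limits}(i) violates (1). It satisfies (7), because $L\prec x\prec|u-q|$ for every $q\in\Q[x]$.

(iv) By (iii), we may assume $\lambda=\infty$ and $L=\eps(x)\sqrt{x/\log x}$ with $\eps(x)\to0$. It suffices to find a positive $r\in\bE$ with
\begin{equation}\label{eq:r}
r\ll L,\qquad r\prec\sqrt x/\log x,\qquad L(x)\prec r(x\log x).
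\end{equation}
Indeed, the second condition gives $\sqrt x\log x\prec1/r'$, so \eqref{eq:S} holds with $Q=1$ on the Riemann hypothesis. By Proposition \ref{slow}, $r$ then satisfies (4), but it violates (7).

If $L\prec\sqrt x/\log x$, take $r=L$. Otherwise $\eps(x)\gg(\log x)^{-1/2}$. Then $\eps'/\eps\ll1/(x\log x)$ by (H1), so $\eps(x\log x)\sim\eps(x)$. In this case $r(x)=\sqrt{\eps(x)x}/\log x$ satisfies \eqref{eq:r}.
\end{proof}

\subsection{Long runs of consecutive primes}
Theorem \ref{limits}(ii) follows at once from Lemma \ref{arc} and the next result.

\begin{Theorem}\label{runs}
Let $u\in\bU$ be subpolynomial. There are $K\in\N$ and a sequence $x\to\infty$ such that $[x,3x]$ contains $\gg\log\log x$ consecutive primes $p$ for which the numbers $Ku(p)$ lie mod $1$ in an arc of length $o(1)$.
\end{Theorem}

We begin with some reductions. Write $u=P+g$, where $P\in\R[x]$ and no quotient $g/x^j$ with $j\in\N\cup\{0\}$ has a finite nonzero limit. After multiplying $u$ by a suitable $K$ and subtracting a polynomial in $\Z[x]$, we may assume that $P$ is constant or has an irrational leading coefficient $\alpha$. Put
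\[
\gamma=\max\Big(0,\lim_{x\to\infty}\frac{\log|g(x)|}{\log x}\Big),\qquad s=\max(1,\deg P,\lceil\gamma\rceil),\qquad u_j=\frac{u^{(j)}}{j!},
\]
with $\gamma=0$ if $g=0$. By (H1), $g^{(j)}\ll x^{\gamma-j+\eps}$ for every $\eps>0$. In particular $u^{(s+1)}\ll x^{-1+\eps}$. Thus, for $n\asymp x$, $|h|\le\log^2x$ and $0\le j<s$,
\begin{equation}\label{eq:taylor}
u_j(n+h)=\sum_{i=j}^s\binom iju_i(n)h^{i-j}+O(x^{-1/2}).
\end{equation}
If $\gamma>0$, then for every $j\ge0$,
\begin{equation}\label{eq:g}
|g^{(j)}(x)|=x^{\gamma-j+o(1)},\qquad xg^{(j+1)}(x)/g^{(j)}(x)\to\gamma-j.
\end{equation}
To see this, assume the first relation for some $j$. The second then follows from (H1). By the choice of $P$, the function $\log|g^{(j)}|$ is unbounded. It is also $O(\log x)$, so its derivative has size $x^{-1+o(1)}$. This gives the first relation for $j+1$.

\begin{Lemma}\label{expsum}
There are $0<\delta\le1/10$ and arbitrarily large integers $x$ with the following property. Let
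\[
F(t)=\sum_{1\le j<s}k_ju_j(t-h)+\beta t,
\]
where $k_j\in\Z$, $0<\max_j|k_j|\le x^\delta$, $0\le h\le\log x$, and $\beta$ is rational with denominator at most $x^\delta$. Then the sums of $e(F(n))$ over the integers, and over the primes, of any interval in $[x,3x]$ are $O(x^{1-\delta})$. If $\gamma=s$, every large real $x$ has this property.
\end{Lemma}

\begin{proof}
We prove the bound $O(x^{1-c+2\delta})$ with $c>0$ independent of $\delta\le1/10$, which suffices. Let $j$ be the least index with $k_j\ne0$.

Suppose first that $\tau:=\gamma-j>0$. This is always so when $\gamma=s$, and here $x$ may be any large real number. Put $D=4s$ and $\Phi(t)=t^DF^{(D)}(t)$. By \eqref{eq:g}, the term with index $j$ dominates both $F^{(D)}$ and $F^{(D+1)}$. It follows that $t\Phi'(t)/\Phi(t)\to\tau$, and so
\[
|\Phi(t)|\asymp|t\Phi'(t)|\asymp T\ \text{ on }[x,3x],\qquad\text{where }x^{\tau/2}\le T\le x^s.
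\]
We use Vaughan's identity with both parameters equal to $x^{1/3}$ \cite[Chapter 13]{IK}, partial summation, and the Cauchy--Schwarz inequality in the bilinear terms. These reduce the problem to saving a fixed power of $x$ in sums of $e(\psi(n))$ over intervals of $n\asymp N=x/M$. Here $M\ll x^{2/3}$, all arguments of $F$ lie in $[x,3x]$, and
\[
\psi(n)=F(mn)\ \text{ with }m\asymp M,\qquad\text{or}\qquad\psi(n)=F(m_1n)-F(m_2n)\ \text{ with }m_1,m_2\asymp M\gg x^{1/3}.
\]
In the second case we may discard the pairs with $|m_1-m_2|\le Mx^{-\tau/4}$, whose proportion is $O(x^{-\tau/4}+x^{-1/3})$. Now $n^D\psi^{(D)}(n)$ equals $\Phi(mn)$ or $\Phi(m_1n)-\Phi(m_2n)$. Hence $|\psi^{(D)}|\asymp T_1N^{-D}$, where
\[
x^{\tau/4}\le T_1\ll x^s\ll N^{3D/4}.
\]
Lemma \ref{vdc}, with $R=NT_1^{-1/D}$, gives the required saving. The sum over integers is the case $m=1$.

Suppose now that $\gamma\le j$. Then $\deg P=s$. Take $x=Q_0^2$, where $Q_0$ is a large denominator of a convergent of $\alpha$. We then have
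\begin{equation}\label{eq:dioph}
\|l\alpha\|\ge1/(2Q_0)\qquad(l\in\Z,\ 0<|l|\le Q_0/2).
\end{equation}
The contribution of $g$ to $F$ has derivative $O(x^{-1+2\delta})$, so partial summation removes it at the cost of a factor $O(x^{2\delta})$. What remains is a polynomial of degree $s-j$. Its leading coefficient $\xi$ is $k_j\binom sj\alpha$, with $\beta$ added if $s-j=1$.

Choose a reduced fraction $b/Q$ with $Q\le x^{3/4}$ and $|Q\xi-b|\le x^{-3/4}$. If $Q<x^{1/4}$, then clearing the denominator of $\beta$ gives a nonzero integer $l\ll x^{1/4+2\delta}$ with $\|l\alpha\|\le x^{-3/4+\delta}$. This contradicts \eqref{eq:dioph}. So $x^{1/4}\le Q\le x^{3/4}$. For such $Q$, the exponential sum of the polynomial over any interval in $[x,3x]$ is $O(x^{1-c})$ with $c=c(s)>0$. Over the integers this is Weyl's inequality. Over the primes it is Vinogradov's estimate in degree one \cite[Theorem 13.6]{IK} and Harman's in higher degree \cite[Theorem 1]{Har}.
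\end{proof}

\begin{proof}[Proof of Theorem \ref{runs}]
Let $x$ be as in Lemma \ref{expsum} and put $L=\lfloor\log^2x\rfloor$. For fixed $C\ge1$, let
\[
\mathcal A_C=\Big\{n:\|u_j(n)\|\le\frac C{L^j\log x}\ \text{ for }1\le j<s\Big\},\qquad\lambda=\prod_{1\le j<s}\frac2{L^j\log x}.
\]
If $s=1$ there are no conditions, and $\lambda=1$. Lemma \ref{expsum} and the Erd\H os--Tur\'an--Koksma inequality \cite[Chapter 2]{KN} give
\begin{equation}\label{eq:ETK}
\#(\mathcal A_C\cap S)=C^{s-1}\lambda\,\#S+O(x^{1-\delta/2}).
\end{equation}
Here $S$ may be the intersection of an interval in $[x,2x]$ with a residue class of modulus at most $x^\delta$. It may also be the part of such a set on which $n+h$ is prime, for a given integer $0\le h\le\log x$.

\emph{Case 1: $u_s$ is bounded.} Then $u_s'$ is integrable, so $u_s'(t)\ll1/(t\log t)$. Hence $u_s=u_s(x)+O(1/\log x)$ on $[x,2x]$. Put $y=(\log x)^{1/(2s)}$ and $k=\lfloor y^{1/3}\rfloor$. There are more than $k^2$ primes in $(k,y]$. So we can choose $k$ of them, $h_1,\dots,h_k$, such that the numbers $u_s(x)h_i^s$ lie mod $1$ in an arc of length $1/k$. For $n\in\mathcal A_1\cap[x,2x)$, \eqref{eq:taylor} gives
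\[
u(n+h_i)\equiv u(n)+u_s(x)h_i^s+o(1)\pmod1.
\]
By \eqref{eq:ETK} and Theorem \ref{maynard}, for some such $n$ the numbers $n+h_i$ include $\gg\log k\gg\log\log x$ consecutive primes.

\emph{Case 2: $|u_s|\to\infty$.} Then $\gamma=s$, so we may choose arbitrarily large real $x$ with $u_s(x)\in\Z$. Let $I$ be the union of $\lfloor x^{1-\delta/4}/L\rfloor$ adjacent blocks of $L$ consecutive integers, starting at $\lceil x\rceil$. On $I$ we have $\|u_s\|\le x^{-\delta/5}$.

By \eqref{eq:taylor}, a block that meets $\mathcal A_1$ is contained in $\mathcal A_C$ with $C=2^{s+1}$, and $u$ varies on it by $o(1)$ mod $1$. By \eqref{eq:ETK}, there are $O(\lambda\,\#I/L)$ such blocks. By \eqref{eq:ETK} and Theorem \ref{primes}(a), together they contain $\gg\lambda\,\#I/\log x$ primes. One of them therefore contains $\gg\log x$ primes, which is more than required.
\end{proof}

\section{Applications}\label{sec:app}

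\subsection{Uniform distribution in $\T^k$ and ergodic averages}
Theorem \ref{main} extends the ergodic theorem along primes of \cite[Subsection 4.2]{BKS2} to increasing weights, by the same spectral argument.

\begin{Theorem}
Let $w$ be as in Theorem \ref{main}, and let $u_1,\dots,u_k$ be subpolynomial functions in one Hardy field.
\begin{enumerate}[(i)]
\item The sequence $(u_1(p_n),\dots,u_k(p_n))$ is $w$-u.d.\ in $\T^k$ if and only if $\sum_ic_iu_i$ satisfies \eqref{P} for every nonzero $c\in\Z^k$.
\item Suppose that $\sum_ic_iu_i$ satisfies \eqref{P} for every nonzero $c\in\R^k$. If $U_1,\dots,U_k$ are commuting unitary operators on a Hilbert space, then
\[
\frac1{W(N)}\sum_{n\le N}w(n)\,U_1^{\lfloor u_1(p_n)\rfloor}\cdots U_k^{\lfloor u_k(p_n)\rfloor}
\]
converges strongly to the orthogonal projection onto their common fixed vectors.
\end{enumerate}
\end{Theorem}

\begin{proof}
Part (i) follows from Theorem \ref{main} and Weyl's criterion. For (ii), write $\mathbf u_n=(u_1(p_n),\dots,u_k(p_n))$. By the spectral theorem, it suffices to show that for $\xi\in\R^k\setminus\Z^k$ the weighted means of
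\[
e(\xi\cdot\lfloor\mathbf u_n\rfloor)=e(\xi\cdot\mathbf u_n)\,e(-\xi\cdot\{\mathbf u_n\})
\]
tend to $0$. The last factor is a Riemann integrable function of $\mathbf u_n\bmod1$. By (i), we may replace it by a trigonometric polynomial with arbitrarily small mean error. This leaves the weighted means of $e((\xi+l)\cdot\mathbf u_n)$ with $l\in\Z^k$. They tend to $0$ by Theorem \ref{main}, since $\xi+l\neq0$.
\end{proof}

\subsection{Benford's law}
A positive sequence $(x_n)$ is \emph{Benford} if $(\log_{10}x_n)$ is uniformly distributed mod $1$. It is proved in \cite[Subsection 4.5]{BKS2} that $(n!)^{t_1}(p_n\#)^{t_2}$ is Benford when $t_1+t_2\ne0$. For $t_1+t_2=0$, only the version with weight $1/n$ is obtained there. Averaging over short blocks settles this case as well.

\begin{Theorem}\label{benford}
The sequence $(n!)^{t_1}(p_n\#)^{t_2}$ is Benford for all real $(t_1,t_2)\ne(0,0)$. Consequently, $(\log_{10}n!,\log_{10}p_n\#)$ is uniformly distributed in $\T^2$.
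\end{Theorem}

\begin{proof}
By the result just quoted, it suffices to show that $\sum_{N<n\le2N}e(y_n)=o(N)$, where $y_n=b\log(p_n\#/n!)$ and $b\ne0$. Let $g$ be the inverse of the logarithmic integral, and put $f(x)=b\log(g(x)/x)$. The prime number theorem with its classical error term gives
\[
y_n-y_{n-1}=b\log(p_n/n)=f(n)+O(\log^{-7}n).
\]
Since $g'=\log g$ and $x=g/\log g+(1+o(1))g/\log^2g$, we have
\[
f'(x)=b\,\frac{x\log g-g}{xg}\sim\frac b{x\log x}.
\]
Put $L=\lfloor\log^3N\rfloor$. For $N<n\le2N$ and $1\le j\le L$, it follows that $y_{n+j}=y_n+jf(n)+O(\log^{-4}N)$. If $\|f(n)\|>\log^{-2}N$, summing a geometric series gives
\[
\frac1L\sum_{j=1}^Le(y_{n+j})\ll\frac1{\log N}.
\]
By the formula for $f'$, only $O(N/\log N)$ integers $n\in(N,2N]$ satisfy $\|f(n)\|\le\log^{-2}N$. Summing over $n$, we obtain $\sum_{N<n\le2N}e(y_n)\ll N/\log N$.
\end{proof}

\end{document}
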